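# Shifted Poisson structures on quotients by arbitrary smooth groupoids and algebraic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Safronov classified $n$-shifted Poisson structures on $BG$ for affine $G$ and $n\ge1$, and $1$-shifted Poisson structures on quotients of affine source-connected groupoids. We classify $n$-shifted Poisson structures on the quotient of any smooth groupoid $G$, for all $n\ge0$. For $n=1$ they are quasi-Poisson structures, with no connectedness or affineness hypothesis on $G$. For $n=0$ they are formal symplectic groupoids containing $G$ as a Lagrangian subgroupoid. We also give an explicit dg Lie model for every $n\in\mathbb Z$ when the stack is the quotient of a smooth affine scheme by an algebraic group, which need not be reductive, connected or affine.

## 1. Introduction

We work over a field $k$ of characteristic zero. Let $\mathrm{Pois}(Y,n)$ be the space of $n$-shifted Poisson structures of [CPTVV]. As in [S], put $\mathrm{Pol}(Y,n)=R\Gamma(Y,\mathrm{Sym}(\mathbb T_Y[-n-1]))$.

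### 1.1 Known results

* For reductive $G$, shifted Poisson structures on $BG$ are computed in [CPTVV]. For affine $G$, Safronov [S, Proposition 2.6, Theorem 2.9] shows that $\mathrm{Pois}(BG,n)$ is contractible for $n>2$, is the set $\mathrm{Sym}^2(\mathfrak g)^G$ for $n=2$, and is the groupoid of quasi-Poisson structures for $n=1$.
* Safronov [S, Theorem 3.29] extends the case $n=1$ to affine source-connected groupoids. For general Lie groupoids, Pridham [P2] constructs a $1$-shifted Poisson structure from a quasi-Poisson structure, using the Morita invariance proved in [BCLX].
* Yeung [Y] gives a Cartan model in all shifts for quotients of derived affine schemes by reductive groups, using the definition of [P1]. Kemp, Laugwitz and Schenkel [KLS] extend Safronov's infinitesimal results to Lie 2-algebras.
* Tomić [T] identifies shifted Poisson structures with shifted Lagrangian thickenings of prestacks.
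* Coisotropic submanifolds give Lagrangian subgroupoids [C] and homotopy Poisson algebras [CF]. Lagrangian subgroupoids give $1$-shifted Lagrangian morphisms; see [CS] and [AM]. These works construct examples in shift $0$ but do not classify them.

### 1.2 Definitions

A *smooth groupoid* $G\rightrightarrows X$ has a smooth affine scheme $X$ of pure dimension as objects, a finitely presented algebraic space $G$ as arrows, and smooth source and target maps $s,t$. Every smooth finitely presented Artin 1-stack has the form $Y=[X/G]$. A source-connected groupoid in the sense of [S] is a disjoint union of smooth groupoids.

Let $L=\ker ds|_X$ be the Lie algebroid, with anchor $a$. We identify $L$ with the normal bundle of the unit section. For a tensor $u$ on $L$, let $u^R$ and $u^L$ be the right- and left-invariant tensors on $G$ with normal component $u$ along $X$. They are tangent to the fibres of $s$ and $t$ respectively, and $f^R=t^*f$ for functions.

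A multiplicative bivector $\Pi$ on $G$ determines a *2-differential* $\delta_\Pi$, that is, a degree one derivation of both the product and the bracket of $\Gamma(\wedge^\bullet L)$. By [ILX],
$$[\Pi,u^R]=(\delta_\Pi u)^R,\qquad [u^R,v^R]=[u,v]^R,\qquad [u^R,v^L]=0. \tag{1}$$

A *quasi-Poisson structure* is a multiplicative bivector $\Pi$ with $\Omega\in\Gamma(\wedge^3L)$ such that $\frac12[\Pi,\Pi]=\Omega^R-\Omega^L$ and $[\Pi,\Omega^R]=0$. A *quasi-Lie bialgebroid structure* is a 2-differential $\delta$ with $\Omega\in\Gamma(\wedge^3L)$ such that $\delta^2=[\Omega,-]$ and $\delta\Omega=0$. Morphisms in both cases are twists by $\lambda\in\Gamma(\wedge^2L)$:
$$\Pi\mapsto\Pi+\lambda^R-\lambda^L,\qquad \delta\mapsto\delta+[\lambda,-],\qquad \Omega\mapsto\Omega+\delta\lambda+\tfrac12[\lambda,\lambda]. \tag{2}$$

A *smooth thickening* of a smooth algebraic space $V$ is a formal algebraic space with reduction $V$ that is étale locally $V\times\mathrm{Spf}\,k[[\xi_1,\dots,\xi_r]]$. A *thickening* of $G\rightrightarrows X$ is a groupoid $\mathcal G\rightrightarrows\mathcal X$ of smooth thickenings, with formally smooth source and target, whose reduction is $G\rightrightarrows X$.

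**Definition.** A *symplectic thickening* of $G$ is a thickening $\mathcal G\rightrightarrows \mathcal X$ with a multiplicative symplectic form $\omega$ for which $G\subset\mathcal G$ is Lagrangian. These are the objects of a 2-groupoid $\mathrm{SympTh}(G)$:

* A 1-morphism is an isomorphism of symplectic groupoids that is the identity on $G$.
* A 2-morphism is a natural transformation $\theta:\mathcal X\to\mathcal G'$ that restricts to the unit section on $X$ and satisfies $\theta^*\omega'=0$.

The basic example is the completion of the cotangent groupoid $T^*G\rightrightarrows L^*$ along the zero section.

### 1.3 New results

**Theorem A.** *Let $G\rightrightarrows X$ be any smooth groupoid and let $Y=[X/G]$.*

1. *$\mathrm{Pois}(Y,0)$ is equivalent to the 2-groupoid $\mathrm{SympTh}(G)$.*
2. *$\mathrm{Pois}(Y,1)$ is equivalent to the groupoid of quasi-Poisson structures on $G$.*
3. *$\mathrm{Pois}(Y,2)$ is the set of $c\in\Gamma(\mathrm{Sym}^2L)$ with $c^R=c^L$. For $n\ge3$ the space $\mathrm{Pois}(Y,n)$ is contractible.*

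Now let $G$ be any algebraic group acting on a smooth affine scheme $X$. The $n$-shifted polyvectors of the Chevalley–Eilenberg algebra $C(\mathfrak g,\mathcal O(X))$ are
$$\mathfrak p=\wedge^\bullet\mathfrak g^*\otimes\mathrm{Sym}(\mathfrak g[-n])\otimes\mathrm{Pol}(X,n).$$
Here $\mathfrak g^*$ has degree $1$ and weight $0$, and $\mathfrak g[-n]$ has weight $1$. The bracket combines the Schouten bracket of $X$ with the pairing between $\mathfrak g$ and $\mathfrak g^*$. The differential is the bracket with the Chevalley–Eilenberg vector field.

Proposition 6.1 constructs a homomorphism $R\to G$ that replaces a Levi subgroup. Let $K$ be its image and $\mathfrak v$ the Lie algebra of its kernel. If $G$ is affine, then $K$ is a Levi subgroup and $\mathfrak v=0$. If $G=A$ is an abelian variety, then $K=A$ and $\mathfrak v^*=H^1(A,\mathcal O)$.

**Theorem B.** *For every $n\in\mathbb Z$, the graded dg Lie algebra $\mathrm{Pol}([X/G],n)[n+1]$ is equivalent to $\mathfrak c[n+1]$, where*
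$$\mathfrak c=\Big(\mathrm{Sym}(\mathfrak v^*[-2])\otimes\wedge^\bullet(\mathfrak g/\mathfrak k)^*\otimes\mathrm{Sym}(\mathfrak g[-n])\otimes\mathrm{Pol}(X,n)\Big)^K .$$
*The differential and bracket are the $\mathrm{Sym}(\mathfrak v^*[-2])$-linear extensions of those of $\mathfrak p$, and $\mathfrak v^*$ has weight $0$. Hence $\mathrm{Pois}([X/G],n)\simeq\mathrm{MC}(\mathfrak c^{\ge2}[n+1])$.*

For $BG$ this model is finite-dimensional in each weight and degree. Let $\widehat{\mathfrak g^*}$ be the completion of $\mathfrak g^*$ at the origin, $\mathfrak m$ its maximal ideal, and $\pi_{\rm lin}$ its linear Poisson structure.

**Corollary C.**

1. *For any algebraic group $G$, the set $\pi_0\mathrm{Pois}(BG,0)$ consists of classes of pairs $(\pi,f)$. Here $\pi$ is a $K$-invariant Poisson structure on $\widehat{\mathfrak g^*}$ with $\pi-\pi_{\rm lin}\in\wedge^2(\mathfrak g/\mathfrak k)^*\otimes\mathfrak m^2$, and $f\in(\mathfrak v^*\otimes\mathfrak m^2)^K$ satisfies $[\pi,f]=0$. Pairs are taken modulo $K$-equivariant automorphisms of $\widehat{\mathfrak g^*}$ over $\mathfrak k^*$ that are tangent to the identity.*
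2. *For an abelian variety $A$ with Lie algebra $\mathfrak a$,*
$$\pi_i\mathrm{Pois}(BA,n)=\prod_{\substack{p\ge2,\ q\ge0\\ 2q+np=n+2-i}}\mathrm{Sym}^qH^1(A,\mathcal O)\otimes S^p\mathfrak a .$$

Here and below, $S^p$ means $\mathrm{Sym}^p$ for even $n$ and $\wedge^p$ for odd $n$. In particular, if $A\neq0$ then $BA$ has nontrivial Poisson structures in every even shift $n\le0$. For reductive $G$, the stack $BG$ has none in any shift $n\le0$.

The new statements are A(1), the removal of both hypotheses on $G$ in A(2), and Theorem B and Corollary C for groups that are not reductive. Part A(3) is a routine degree count. Part A(1) uses Tomić's preprint, and the other parts do not. We do not treat derived or higher stacks, and we treat negative shifts only for group quotients.

## 2. Results used

**(F1) Maurer–Cartan spaces.** By [CPTVV, Theorem 3.1.2],
$$\mathrm{Pois}(Y,n)\simeq\mathrm{MC}(\mathrm{Pol}(Y,n)^{\ge2}[n+1]),$$
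where $\ge2$ denotes the product of the pieces of weight at least $2$. The functor $\mathfrak h\mapsto\mathrm{MC}(\mathfrak h^{\ge2})$ preserves limits [S, §1.2]. Its value is the limit of a tower of principal fibrations indexed by $p\ge2$. At stage $p$ the obstruction lies in $H^2(\mathfrak h_p)$, and the structure group has homotopy groups $\pi_i=H^{1-i}(\mathfrak h_p)$ [P1, Proposition 1.29].

**(F2) Formal localization** ([CPTVV, §2], [S, §§1.1, 1.4]). For $U\to Y$, put $Y_U=U_{\rm dR}\times_{Y_{\rm dR}}Y$. Polyvectors are the global sections of a sheaf of shifted graded dg Lie algebras on $Y_{\rm dR}$. Its sections over $U_{\rm dR}$ are $\mathrm{Pol}(Y_U,n)$, with underlying complex $R\Gamma(Y_U,\mathrm{Sym}(\mathbb T_Y[-n-1]))$. In particular, if $G_\bullet$ is the nerve of $G$, then
$$\mathrm{Pol}(Y,n)=\mathrm{Tot}\,\mathrm{Pol}(Y_{G_\bullet},n).$$

**(F3) Lie algebroids** [S, §3.1]. Let $U$ be affine and smooth over $Y$, with Lie algebroid $L_U=\mathbb T_{U/Y}$. The graded mixed algebra $\mathbb D(Y_U)$ is the relative de Rham algebra of $U\to Y$, namely the Chevalley–Eilenberg algebra $C(L_U)$. Its multiderivations form $\mathrm{Pol}(Y_U,n)$. The space $\mathrm{Pois}(Y_U,1)$ is the groupoid of quasi-Lie bialgebroid structures on $L_U$ [S, Theorem 3.15]. These statements involve only the formal groupoid, so they do not require $G$ to be affine.

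For $F=Y_U$, the comparison with multiderivations is the zigzag of Tate polyvectors
$$\mathrm{Pol}(F,n)\xleftarrow{\ \sim\ }\mathrm{Pol}^t(\mathbb D(F)/\mathbb D(F_{\rm dR}),n)\xrightarrow{\ \sim\ }\mathrm{Pol}^t(\mathbb D(F),n).$$
The first map is base change and the second forgets linearity. So the comparison is natural for étale maps of $U$. It also applies in families over $V_{\rm dR}$, for $V$ smooth affine, with $\Omega^\bullet(V)$-linear multiderivations on the right.

**(F4) Cotangent groupoids** ([S, Corollary 3.22], and [CS] in general). For $n\ge0$, the stack $T^*[n+1]Y$ is the quotient of $T^*[n]G\rightrightarrows L^*[n]$. A bivector on $G$ is multiplicative exactly when it is a 1-cocycle on $T^*[1]G$ [ILX, Proposition 2.7].

**(F5) Lagrangian thickenings** [T, Introduction, Theorem 2]. There is an equivalence
$$\mathrm{Pois}(Y,n)\simeq\mathrm{LagThick}(Y,n+1).$$
The right side is the space of formal thickenings $Y\to Z$ with an $(n+1)$-shifted symplectic structure on $Z$ and a Lagrangian structure on the map. Formal thickenings are taken among convergent prestacks locally almost of finite presentation. The conditions are that $Z$ has a deformation theory and that $Y_{\rm dR}\simeq Z_{\rm dR}$. A symplectic $Z$ has a perfect cotangent complex by definition.

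## 3. Degree estimates and the shifts $n\ge2$

Put $\mathcal E=\mathbb T_Y[-1]$. On an algebraic space $U$ smooth over $Y$, it is the complex $L_U\to TU$ in degrees $0,1$. For $F=Y$ or $F=Y_U$, the weight $p$ part of $\mathrm{Pol}(F,n)$ is $R\Gamma(F,S^p\mathcal E)[-np]$.

**Lemma 3.1.** *We have $H^i(F,S^p\mathcal E)=0$ for $i<0$. The map $H^0(Y_U,S^p\mathcal E)\to\Gamma(U,S^pL_U)$ is injective.*

*Proof.* The Čech nerves of $X\to Y$ and $U\to Y_U$ consist of smooth algebraic spaces and smooth thickenings. On these, $S^p\mathcal E$ is a complex of vector bundles in nonnegative degrees. Both claims follow from the descent spectral sequence. ∎

*Proof of Theorem A(3).* The weight $p$ part of $\mathrm{Pol}(Y,n)[n+1]$ has cohomology in degrees at least $n(p-1)-1$. For $n\ge3$ and $p\ge2$ this bound is at least $2$, so the tower in (F1) is contractible.

For $n=2$ the bound is $1$ in weight $2$ and at least $3$ in higher weights. Thus $\mathrm{Pois}(Y,2)=H^0(Y,\mathrm{Sym}^2\mathcal E)$. By (F4) this is the set of $c$ with $c^R=c^L$. ∎

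The following observation lets us allow non-affine $G$.

**Lemma 3.2.** *Let $M^\bullet$ be a cosimplicial complex. Suppose each $M^j$ has cohomology in degrees $\ge0$, and $M^0$ has cohomology only in degree $0$. Then*
$$\tau_{\le1}\mathrm{Tot}\,M^\bullet\simeq\big[H^0M^0\to\ker(H^0M^1\to H^0M^2)\big].$$

*Proof.* A nonzero term $H^iM^j$ with $i>0$ has $i+j\ge2$. ∎

## 4. Shift one

Safronov's proof for groupoids shows that a quasi-Poisson structure is the same as a quasi-Lie bialgebroid structure together with a multiplicative bivector integrating $\delta$. This is false without connectedness. For example, take $G=\mathbb G_m^3\rtimes\mathbb Z/2$ with the inversion action, $\Pi=0$ and $\Omega\ne0$. We find the missing equation by restricting the descent datum to étale bisections.

### Step 1: the linear part

Let $\mathsf B(F)$ be the Maurer–Cartan groupoid of the weight $2$ part of $\mathrm{Pol}(F,1)[2]$, regarded as an abelian dg Lie algebra. We recall its description from [S].

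For affine $U$, the groupoid $\mathsf B(Y_U)$ consists of 2-differentials and twists [S, Corollary 3.14]. Restriction along $L_U^*[1]\to T^*[2]Y$ gives a functor $r_U$ from $\mathsf B(Y_U)$ to the one-object groupoid with group $\Gamma(\wedge^2L_U)$. It sends the twist by $\lambda$ to $\lambda$.

By (F4) and Lemma 3.2, $\mathsf B(Y)$ consists of multiplicative bivectors and twists, as in [S, Proposition 3.23]. The object $\Pi$ is the zero object over $L^*[1]$, glued over $T^*[1]G$ by the function $\Pi$.

The restriction $\mathsf B(Y)\to\mathsf B(Y_X)$ is the van Est map of $T^*[1]G$. It differentiates the cocycle $\Pi$ along right-invariant vector fields. These are generated by the fields $[u^R,-]$, so by (1) it sends $\Pi$ to $\delta_\Pi$.

### Step 2: a single obstruction

Let $F$ be $Y$ or $Y_U$. By Lemma 3.1, the weight $p$ part of $\mathrm{Pol}(F,1)[2]$ has cohomology in degrees $\ge p-2$. So the structure group in (F1) is the discrete group $H^0(F,\wedge^3\mathcal E)$ for $p=3$, and is contractible for $p\ge4$. This has two consequences.

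* The functor $\mathrm{Pois}(F,1)\to\mathsf B(F)$ is a faithful functor of groupoids.
* Given two objects of $\mathrm{Pois}(F,1)$, a morphism between their images lifts if and only if a class $e\in H^0(F,\wedge^3\mathcal E)$ vanishes. The class is natural in $F$.

Put $\mathcal Q=\mathsf B(Y)\times_{\mathsf B(Y_X)}\mathrm{Pois}(Y_X,1)$. Twists lift by (2), so this homotopy fibre product is the strict one. Its objects are pairs $(\Pi,\Omega)$ with $\Pi$ multiplicative and $(\delta_\Pi,\Omega)$ a quasi-Lie bialgebroid structure. Its morphisms are twists.

By (1), quasi-Poisson structures form the full subgroupoid of $\mathcal Q$ on which the trivector
$$E=\tfrac12[\Pi,\Pi]-\Omega^R+\Omega^L$$
vanishes.

By (F1) and (F2), both $\mathrm{Pois}(Y,1)$ and $\mathsf B(Y)$ are groupoids of descent data on $Y_{G_\bullet}$. Equalities of morphisms, including the cocycle condition, can be checked after a faithful functor. Hence $\mathrm{Pois}(Y,1)$ is the full subgroupoid of $\mathcal Q$ on which the gluing morphism of $\Pi$ in $\mathsf B(Y_G)$ lifts to a morphism between the two pullbacks of $(\delta_\Pi,\Omega)$. Let
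$$e\in H^0(Y_G,\wedge^3\mathcal E)\subset\Gamma(G,\wedge^3L_G)$$
be the obstruction to this lift. It remains to prove that $e=0$ if and only if $E=0$.

### Step 3: restriction to bisections

An *étale bisection* is a map $\sigma:U\to G$ from an affine scheme such that $s\sigma$ and $t\sigma$ are étale.

Étale bisections pass through every closed point of every étale chart of $G$. Indeed, make the point rational by a finite field extension. The subspaces $\ker ds$ and $\ker dt$ of its tangent space have the same codimension, so they have a common complement. Take a small smooth subvariety tangent to that complement.

Since $G$ is reduced, $e=0$ if and only if $\sigma^*e=0$ for every $\sigma$. By naturality, $\sigma^*e$ is the obstruction to lifting the gluing morphism over $Y_U$.

Fix $\sigma$. Its normal bundle is identified with $L_U=(t\sigma)^*L$ through $\ker ds$, and with $(s\sigma)^*L$ through $\ker dt$. The composite is the isomorphism of Lie algebroids given by conjugation by $\sigma$. Write $\nu(P)\in\Gamma(\wedge^pL_U)$ for the normal component of a $p$-vector $P$ along $\sigma$. Let $(\delta^t,\Omega^t)$ and $(\delta^s,\Omega^s)$ be the two pullbacks of $(\delta_\Pi,\Omega)$ to $L_U$. Then
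$$\Omega^t=\nu(\Omega^R),\qquad \Omega^s=\nu(\Omega^L).$$

**Lemma 4.1.** *Put $\lambda=\nu(\Pi)$. The gluing morphism $\delta^t\to\delta^s$ over $Y_U$ is the twist by $-\lambda$.*

*Proof.* We can read off the twist after applying $r_U$. The bisection identifies the two maps $L_U^*[1]\rightrightarrows L^*[1]\to T^*[2]Y$, so it defines
$$j:L_U^*[1]\longrightarrow L^*[1]\times_{T^*[2]Y}L^*[1]=T^*[1]G.$$
By Step 1, the twist is $j^*\Pi$ up to a universal sign.

Now $\sigma^*TG$ is the cofibre of $\mathcal E\to L_U\oplus L_U$, and $TU$ is the cofibre of $\mathcal E\to L_U$. The map $d\sigma$ is induced by the diagonal. The dual of $j$ is induced by the difference $L_U\oplus L_U\to L_U$, so it is the projection to the normal bundle. Thus $j^*\Pi=\nu(\Pi)$.

The sign is fixed by our convention (2). Naturality for the twist $u:0\to u^R-u^L$ forces the gluing morphism of $u^R-u^L$ to be $\nu(u^L)-\nu(u^R)$. ∎

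**Lemma 4.2.** *We have $\nu(\frac12[\Pi,\Pi])=\delta^t\lambda-\frac12[\lambda,\lambda]$.*

*Proof.* Work on $U\times_{X,t}G$, which is étale over $G$. On this space $\lambda^R$ is defined and the identities (1) hold. The bivector $\Pi'=\Pi-\lambda^R$ has zero normal component along $\sigma$. If $I$ is the ideal of $\sigma$ in an étale chart, this says $\{I,I\}_{\Pi'}\subset I$. So the Jacobiator of three elements of $I$ lies in $I$, that is, $\nu([\Pi',\Pi'])=0$. Expanding with (1) gives
$$0=\nu(\tfrac12[\Pi,\Pi])-\delta^t\lambda+\tfrac12[\lambda,\lambda].\qquad∎$$

### Step 4: conclusion

By Lemma 4.1 and (2), $\sigma^*e=0$ if and only if
$$\Omega^s=\Omega^t-\delta^t\lambda+\tfrac12[\lambda,\lambda].$$
By Lemma 4.2 this is the equation $\nu(E)=0$.

For $f\in\mathcal O(X)$, the identities (1) and the quasi-Lie bialgebroid equation give
$$[E,t^*f]=(\delta_\Pi^2f-[\Omega,f])^R=0.$$
So $E$ is a section of $\wedge^3\ker dt$. The bundle $\ker dt$ maps isomorphically onto the normal bundle of $\sigma$. Therefore $\nu(E)=0$ if and only if $E$ vanishes along $\sigma$. Letting $\sigma$ vary, we conclude that $e=0$ if and only if $E=0$. This proves Theorem A(2). ∎

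## 5. Shift zero

By (F5) it suffices to prove $\mathrm{SympTh}(G)\simeq\mathrm{LagThick}(Y,1)$. We must show that every Lagrangian thickening, and every equivalence between two of them, can be made strict.

### 5.1 Preliminaries

The prestacks in (F5) are determined by their restrictions to the site $\mathcal C$ of truncated affine derived schemes of finite type [GR, Vol. I, Chapter 2]. We work on $\mathcal C$.

Each object of $\mathcal C$ is obtained from its reduction by finitely many square-zero extensions. The extensions of $z:S\to Z$ over a square-zero extension with ideal $I$ are the null-homotopies of an obstruction map $z^*\mathbb L_Z\to I[1]$. Induction gives the following facts for prestacks with a deformation theory and a perfect cotangent complex.

* **(D1)** A formal thickening $Z$ of $Y$ is an étale sheaf on $\mathcal C$. Indeed, it agrees with $Y$ on reduced schemes, and the spaces of null-homotopies satisfy descent.
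* **(D2)** A map whose relative tangent complex is a vector bundle on reduced points is formally smooth. If this bundle is zero and the map is an equivalence on reduced points, then it is an equivalence.

Derived forms on a smooth thickening $\mathcal V$ of $V$ are the usual continuous forms. To see this locally, use the cofinal ideals $I_m=(\xi_1^m,\dots,\xi_r^m)$. They are complete intersections, and the pro-system $I_m/I_m^2$ is zero.

Let $F^p\Omega^\bullet_{\mathcal V}$ be the $p$-th power of the ideal $\ker(\Omega^\bullet_{\mathcal V}\to\Omega^\bullet_V)$. If $V$ is affine, then $\mathcal V$ is isomorphic to the completion of its normal bundle $N_V$. Contraction with the Euler field then gives the Poincaré lemma: $F^p\Omega^\bullet(\mathcal V)$ is acyclic for $p\ge1$. Write $\mathcal Z^2(\mathcal V)$ for the closed 2-forms in $F^1$.

### 5.2 Thickenings presented by groupoids

Let $\mathcal G\rightrightarrows\mathcal X$ be a thickening of $G$, with Lie algebroid $\mathcal A$. Its quotient $Z=[\mathcal X/\mathcal G]$ has a deformation theory, because it has a formally smooth atlas [GR, Vol. II, Chapter 1, §7.4]. Its tangent complex pulls back to $\mathcal A\to T\mathcal X$. It agrees with $Y$ on reduced schemes. So $Y\to Z$ is a formal thickening.

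**Lemma 5.1.** *For two such thickenings, $\mathrm{Map}_{Y/}(Z,Z')$ is the groupoid of functors $\mathcal G\to\mathcal G'$ that are the identity on $G$, and natural transformations that restrict to the unit on $X$.*

*Proof.* The nerve of $\mathcal G$ consists of colimits of classical algebraic spaces, on which $Z'$ is the ordinary quotient stack. So the mapping space is a groupoid. Isomorphisms between the maps induced by two functors are natural transformations, and being under $Y$ means restricting to the unit on $X$.

Given a map $Z\to Z'$ under $Y$, the composite $\mathcal X\to Z'$ comes with a lift to $\mathcal X'$ over $X$. This lift extends to $\mathcal X$, since $X$ is affine and $\mathcal X'\to Z'$ is formally smooth. Passing to Čech nerves gives the required functor. ∎

**Lemma 5.2.** *Consider the space of closed 2-forms of degree $1$ on $Z$ with an isotropic structure on $Y\to Z$. It is the groupoid whose objects are multiplicative forms $\omega\in\mathcal Z^2(\mathcal G)$, with a morphism $\omega\to\omega+t^*B-s^*B$ for each $B\in\mathcal Z^2(\mathcal X)$. A natural transformation $\theta:\varphi\Rightarrow\psi$ induces the morphism $\theta^*\omega':\varphi^*\omega'\to\psi^*\omega'$.*

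*Proof.* By descent, this is the space associated with the complex $(\mathrm{Tot}\,M^\bullet)[1]$, where
$$M^j=R\Gamma(\mathcal G_j,\ F^1\Omega^2\to F^1\Omega^3\to\cdots)$$
and $F^1\Omega^2$ sits in degree $0$. We have $H^0M^j=\mathcal Z^2(\mathcal G_j)$. By the Poincaré lemma $M^0$ has no other cohomology, so Lemma 3.2 applies. The cochain homotopy induced by $\theta$ is pullback along $\theta$ on 1-cochains, which gives the last assertion. ∎

For a multiplicative 2-form $\omega$ and $v\in\mathcal A$, put $\eta(v)=\iota_v\omega|_{T\mathcal X}$. We use the standard identities [BCWZ]
$$\omega|_{\mathcal X}=0,\qquad \iota_{v^R}\omega=t^*\eta(v),\qquad \iota_{v^L}\omega=s^*\eta(v). \tag{3}$$
If $\omega$ is symplectic, then $\eta:\mathcal A\to T^*\mathcal X$ is an isomorphism.

Let $\mathbb N=\mathrm{cofib}(\mathbb T_Y\to\mathbb T_Z|_Y)$. An isotropic structure induces a map $\mathbb N\to\mathbb L_Y[1]$. The shifted form acts on the tangent complex through $\eta$, as in [S, proof of Proposition 3.31]. So on $X$ this map is
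$$\begin{array}{ccc}\mathcal A|_X/L&\longrightarrow&N_X\\ \downarrow{\scriptstyle\mu}&&\downarrow{\scriptstyle\kappa}\\ T^*X&\xrightarrow{\ a^*\ }&L^*\end{array}\qquad\quad \mu(v)(y)=\omega(v,y),\quad \kappa(w)(u)=\omega(w,u). \tag{4}$$

The structure is Lagrangian exactly when (4) is a quasi-isomorphism between its rows. Nondegeneracy on $Z$ is then automatic. Indeed, the form maps the fibre sequence $\mathbb T_Y\to\mathbb T_Z|_Y\to\mathbb N$ to its shifted dual, and the two outer maps are dual to each other.

**Lemma 5.3.** *The pair $(\mathcal G,\omega)$ is a symplectic thickening if and only if $\mu$ and $\kappa$ are both isomorphisms.*

*Proof.* Since $G$ is isotropic, $\omega$ induces $\omega^\flat:N_G\to T^*G$. The pair is a symplectic thickening exactly when $\omega^\flat$ is an isomorphism. By (3), the maps $\mu,\omega^\flat,\kappa$ form a morphism of exact sequences
$$\begin{array}{ccccccccc}0&\to&t^*(\mathcal A|_X/L)&\to&N_G&\to&s^*N_X&\to&0\\ &&\downarrow&&\downarrow&&\downarrow\\ 0&\to&t^*T^*X&\to&T^*G&\to&s^*L^*&\to&0.\end{array}$$
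If $\mu$ and $\kappa$ are isomorphisms, so is $\omega^\flat$. Conversely, if $\omega^\flat$ is an isomorphism, then $\omega$ is symplectic. So $\eta$ is an isomorphism and $\mu$ is surjective. The snake lemma then shows that $\mu$ and $\kappa$ are isomorphisms. ∎

By Lemmas 5.1 and 5.2, the components of $\mathrm{LagThick}(Y,1)$ that are presented by groupoids form the following 2-groupoid.

* Objects are pairs $(\mathcal G,\omega)$ for which (4) is a quasi-isomorphism.
* 1-morphisms are pairs $(\varphi,B)$, where $\varphi$ induces an equivalence of quotients, $B\in\mathcal Z^2(\mathcal X)$, and
$$\varphi^*\omega'=\omega+t^*B-s^*B. \tag{5}$$
* 2-morphisms $(\varphi,B)\Rightarrow(\psi,C)$ are natural transformations $\theta:\varphi\Rightarrow\psi$ as in Lemma 5.1 with $C=B+\theta^*\omega'$.

By Lemma 5.3, the assignment $\varphi\mapsto(\varphi,0)$ defines a functor
$$\Phi:\mathrm{SympTh}(G)\longrightarrow\mathrm{LagThick}(Y,1).$$
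It is bijective on 2-morphisms between given 1-morphisms. It remains to prove that it is essentially surjective on objects and on 1-morphisms.

### 5.3 Strictifying objects

Let $Y\to Z$ be a $1$-shifted Lagrangian thickening. The Lagrangian structure identifies $\mathbb N|_X$ with the complex $T^*X\to L^*$ in degrees $-1,0$. Hence $\mathbb T_Z|_X$ has Tor-amplitude $[-1,0]$.

**An atlas.** Let $i:L^*\to\mathbb N|_X$ be the inclusion of the degree $0$ term. Since $X$ is affine, $\mathrm{Ext}^1(L^*,\mathbb T_Y|_X)=0$, so $i$ lifts to a map $L^*\to\mathbb T_Z|_X$. Such a lift is an extension of $X\to Z$ to the first infinitesimal neighbourhood of the zero section of $L^*$.

The obstructions to further extension lie in the groups $H^1(X,\mathbb T_Z|_X\otimes\mathrm{Sym}^qL)$, which vanish. We obtain a map $\mathcal X\to Z$ from the completion $\mathcal X$ of $L^*$ along $X$.

The complex $\mathbb T_{\mathcal X/Z}|_X$ is an extension of $\mathrm{fib}(i)=T^*X$ by $L$. So $\mathcal X\to Z$ is formally smooth by (D2). It is étale locally surjective on reduced points, hence on all objects of $\mathcal C$. By (D1), $Z$ is the quotient of the groupoid $\mathcal G=\mathcal X\times_Z\mathcal X$.

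**The groupoid is a thickening.** The reduction of $\mathcal G$ is $G$. The complex
$$\mathrm{cofib}(TG\to\mathbb T_{\mathcal G}|_G)=t^*L^*\times_{\mathbb N}s^*L^*$$
is an extension of $s^*L^*$ by $t^*T^*X$, so it is a vector bundle $N$.

Let $V\to G$ be étale with $V$ affine. The extension argument just used gives a map from the completion of $N|_V$ to $\mathcal G\times_{G_{\rm dR}}V_{\rm dR}$ that is an isomorphism on reductions and on tangent complexes along $V$. By (D2) it is an equivalence. Thus $\mathcal G\rightrightarrows\mathcal X$ is a thickening of $G\rightrightarrows X$.

**The form.** By Lemma 5.2, the Lagrangian structure is represented by a multiplicative form $\omega\in\mathcal Z^2(\mathcal G)$. By the choice of atlas, the composite
$$N_X=L^*\xrightarrow{\ \kappa\ }L^*\longrightarrow[T^*X\to L^*]$$
is homotopic to $i$. This means $\kappa=\mathrm{id}+a^*h$ for some $h:L^*\to T^*X$.

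View $h$ as a fibrewise linear 1-form $\beta$ on $\mathcal X$, and put $B=-d\beta$. For $w\in N_X$ and $u\in L$ we have
$$(t^*B-s^*B)(w,u)=B(w,au)=-\langle h(w),au\rangle.$$
Replacing $\omega$ by the isomorphic object $\omega+t^*B-s^*B$ therefore makes $\kappa$ the identity. Since (4) is a quasi-isomorphism, $\mu$ is then an isomorphism too. By Lemma 5.3, $(\mathcal G,\omega)$ is a symplectic thickening.

### 5.4 Strictifying morphisms

Let $(\varphi,B)$ satisfy (5), where $(\mathcal G,\omega)$ and $(\mathcal G',\omega')$ are symplectic thickenings. Write $\varphi_0$ for the map on objects.

Suppose $\theta:\mathcal X\to\mathcal G'$ satisfies $s\theta=\varphi_0$ and restricts to the unit on $X$. Conjugation by $\theta$ replaces $(\varphi,B)$ by an isomorphic pair $(\psi,B+\theta^*\omega')$. We use such replacements to remove $B$, by a formal version of Moser's argument.

**First order.** Since $B$ is closed, its class in $F^1/F^2$ is determined by the map $b:N_X\to T^*X$ given by $b(w)(y)=B(w,y)$.

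For any $v:N_X\to\mathcal A'|_X$ there is a $\theta$ as above whose derivative along $X$ is $d\varphi_0+v$. This holds because $s$ is formally smooth and $X$ is affine. By (3), using this $\theta$ changes $b$ to $b+\mu'v$. As $\mu'$ is surjective, we can arrange $b=0$, that is, $B\in F^2$.

Whenever $B\in F^2$, evaluating (5) on $N_X\times L$ gives $\kappa'\circ d\varphi_0=\kappa$. So $\varphi_0$ is an isomorphism on normal bundles, and hence an isomorphism.

**Higher orders.** Suppose $B\in F^p$ with $p\ge2$, and identify $\mathcal X$ with $\mathcal X'$ by $\varphi_0$. Write $B=d\alpha$ with $\alpha\in F^p$. Choose $v\in\Gamma(\mathcal A')$ with $\eta'(v)=-\alpha$. Then $\iota_{v^R}\omega'=-t^*\alpha$.

Let $J$ be the ideal of $G$ in $\mathcal G'$. The form $t^*\alpha$ lies in $J^p\Omega^1+J^{p-1}dJ$. Hamiltonian fields of elements of $J$ preserve $J$, because $G$ is Lagrangian. It follows that
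$$v^R(J^q)\subset J^{q+p-1}\qquad\text{for all }q\ge0.$$
So $\exp(v^R)$ converges to an automorphism of $\mathcal G'$ that fixes $G$ and preserves $s$. Also, the Lie derivative along $v^R$ raises the filtration $F$ by $p-1$.

Let $\theta$ be the unit section followed by $\exp(v^R)$. Since $\omega'$ vanishes on the units and $\mathcal L_{v^R}\omega'=-t^*B$, we get
$$\theta^*\omega'\equiv-B\pmod{F^{2p-1}}.$$
The new form $B$ therefore lies in $F^{p+1}$.

This $\theta$ agrees with the unit section modulo the $(p-1)$-st power of the ideal of $X$. So the composite of the successive natural transformations converges. In the limit we obtain an isomorphic pair $(\psi,0)$.

Now $\psi^*\omega'=\omega$, so $\omega'^\flat\circ d\psi=\omega^\flat$ on $N_G$. Thus $\psi$ is an isomorphism on normal bundles, and hence an isomorphism of symplectic groupoids. This shows that $\Phi$ is an equivalence and proves Theorem A(1). ∎

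## 6. Arbitrary algebraic groups and arbitrary shifts

In this section $G$ is an algebraic group.

### 6.1 A substitute for the Levi subgroup

We use a theorem of Coleman and Laumon: the universal vector extension $A^\natural$ of an abelian variety $A$ in characteristic zero satisfies $R\Gamma(A^\natural,\mathcal O)=k$ ([L]; see also [FM, Theorem 2.1]).

**Proposition 6.1.** *There is a homomorphism of algebraic groups $\rho:R\to G$ such that:*

* (a) *$R\Gamma(BR,W)=W^R$ for every rational representation $W$;*
* (b) *$\rho$ is an isomorphism on de Rham cohomology;*
* (c) *$\ker\rho$ is a vector group, central in the identity component of $R$.*

*Proof.* Let $G_{\rm aff}$ be the largest connected affine normal subgroup of $G$, and let $U$ be its unipotent radical. Put $\bar G=G/U$ and $Q=G/G_{\rm aff}$. By Chevalley's theorem, $Q$ is an extension of a finite étale group $\Gamma$ by an abelian variety $A$.

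Put $V=H^1(A,\mathcal O)^*$, a representation of $\Gamma$. The class of $A^\natural$ in $H^2(BA,V)$ is $\Gamma$-invariant by universality. Since $H^2(BQ,V)=H^2(BA,V)^\Gamma$, it comes from an extension $Q^\natural$ of $Q$ by $V$. Define
$$R=\bar G\times_QQ^\natural.$$

The group $R$ is a successive extension of $\Gamma$, $A^\natural$ and the reductive group $G_{\rm aff}/U$. The first and last have no higher cohomology in any representation. By the Coleman–Laumon theorem, $A^\natural$ acts trivially on any representation $W$, and the cosimplicial complex $R\Gamma((A^\natural)^\bullet,\mathcal O)\otimes W$ is constant. So $A^\natural$ has no higher cohomology either. The Hochschild–Serre spectral sequence gives (a).

The derived series of $U$ writes $G\to\bar G$ as a sequence of extensions by representations $W$. The obstructions to lifting $R\to\bar G$ through them lie in the groups $H^2(BR,W)=0$. Let $\rho$ be a lift.

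Both $R\to\bar G$ and $G\to\bar G$ are torsors under unipotent groups, so they are isomorphisms on de Rham cohomology. This gives (b). Finally $\ker\rho\subset V$, which gives (c). ∎

### 6.2 Polyvectors as homotopy invariants

Consider the dg group $T[1]G=\mathfrak g[1]\rtimes G$, whose structure sheaf is $\Omega_G^\bullet$. A representation of it is a complex $M$ of rational $G$-modules with equivariant anticommuting contractions $\iota_x$, for $x\in\mathfrak g$, such that $[d,\iota_x]$ is the action of $x$. Put
$$M^{hG}=\mathrm{Tot}_j\,R\Gamma(G^j,\Omega^\bullet\otimes M).$$
Let $M_{\rm hor}$ be the common kernel of the contractions, and let $M_{\rm bas}=(M_{\rm hor})^G$. If $M$ carries an invariant dg Lie bracket, then $M_{\rm bas}\to M^{hG}$ is a map of dg Lie algebras.

The dg group $T[1]G$ acts on $X\times\mathfrak g[1]$, with $G$ acting diagonally and $\mathfrak g[1]$ acting by translations. So it acts on $\mathfrak p$, and the contractions act only on the factor $\wedge^\bullet\mathfrak g^*$.

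The next lemma follows the argument of [CPTVV, §3.6.2] and [S, §1.5], which treat $X=\mathrm{pt}$ and affine $G$.

**Lemma 6.2.** *For $Y=[X/G]$ we have $\mathrm{Pol}(Y,n)\simeq\mathfrak p^{hG}$, compatibly with weights and brackets.*

*Proof.* The map $Y_X\to Y$ is a $G_{\rm dR}$-torsor, so its Čech nerve is $G^\bullet_{\rm dR}\times Y_X$. For an affine open $V\subset G^j$ we have
$$\mathbb D(V_{\rm dR}\times Y_X)=\Omega^\bullet(V)\otimes C(\mathfrak g,\mathcal O(X)).$$
By (F3) in families, the polyvectors of $V_{\rm dR}\times Y_X$ are $\Omega^\bullet(V)\otimes\mathfrak p$.

In these graded mixed algebras the weight $q$ part is concentrated in degree $q$. Such algebras form an ordinary category, so the descent diagram is strict. Its maps are the Chevalley–Eilenberg maps of the corresponding morphisms of Lie algebroids.

The action map corresponds to the morphism $TG\times(\mathfrak g\ltimes X)\to\mathfrak g\ltimes X$ given by
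$$(g,\dot g;\,x,\xi)\longmapsto(gx,\ \mathrm{Ad}_g\xi+\dot gg^{-1}).$$
This is the action of $T[1]G$ described above. It gives $\Omega^\bullet(V)$-linear automorphisms, which act on $\Omega^\bullet(V)$-linear multiderivations by transport of structure. Taking the limit over $V$ and $j$ and using (F2) proves the lemma. ∎

**Lemma 6.3.** *Let $R$ satisfy Proposition 6.1(a). Let $M$ be a bounded below representation of $T[1]R$ that, without its differential, is isomorphic to $\wedge^\bullet\mathfrak r^*\otimes M_{\rm hor}$. Then $M_{\rm bas}\to M^{hR}$ is a quasi-isomorphism.*

*Proof.* Filter by total degree in $\Omega^\bullet\otimes M$. The cosimplicial maps preserve this degree and the differential raises it. The spectral sequence converges because $M$ is bounded below. Its first page is the cohomology of the graded group $\mathfrak r[1]\rtimes R$ with coefficients in the graded module $M$.

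Since $M=\mathcal O(\mathfrak r[1])\otimes M_{\rm hor}$, the derived invariants of the normal subgroup $\mathfrak r[1]$ are $M_{\rm hor}$. By (a), the derived $R$-invariants of $M_{\rm hor}$ are $M_{\rm bas}$. So the map is an isomorphism on first pages. ∎

### 6.3 Proof of Theorem B

We adapt Cartan's Weil algebra argument. By Proposition 6.1(a), representations of $R$ are semisimple. So $\mathfrak r=\mathfrak v\oplus\mathfrak r'$ as a representation, and $\mathfrak r'$ maps isomorphically onto $\mathfrak k$.

Let
$$\mathcal W=\wedge^\bullet\mathfrak v^*\otimes\mathrm{Sym}(\mathfrak v^*[-2])$$
be the Koszul algebra, so that $k\to\mathcal W$ is a quasi-isomorphism. Let $\mathfrak r$ act on it by contractions through the projection to $\mathfrak v$. Then $[d,\iota_x]=0$. By Proposition 6.1(c), $\mathfrak r$ acts trivially on $\mathfrak v$, so this makes $\mathcal W$ a commutative algebra in representations of $T[1]R$.

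We obtain maps that preserve weights and brackets:
$$\mathfrak p^{hG}\longrightarrow\mathfrak p^{hR}\longrightarrow(\mathcal W\otimes\mathfrak p)^{hR}\longleftarrow(\mathcal W\otimes\mathfrak p)_{\rm bas}.$$
The first is a quasi-isomorphism in each cosimplicial degree, by Proposition 6.1(b) and the Künneth formula. So is the second, because $k\simeq\mathcal W$.

For the third map, note that the contractions act only on the factor $\wedge^\bullet(\mathfrak v\oplus\mathfrak g)^*$, through the map $\mathfrak r\to\mathfrak v\oplus\mathfrak g$. This map is injective with image $\mathfrak v\oplus\mathfrak k$, and it has an $R$-equivariant splitting. Thus
$$\wedge^\bullet(\mathfrak v\oplus\mathfrak g)^*\cong\wedge^\bullet\mathfrak r^*\otimes\wedge^\bullet(\mathfrak g/\mathfrak k)^*.$$
Each weight piece of $\mathcal W\otimes\mathfrak p$ is bounded below. So Lemma 6.3 shows that the third map is a quasi-isomorphism.

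The same decomposition shows that the horizontal elements are
$$\mathrm{Sym}(\mathfrak v^*[-2])\otimes\wedge^\bullet(\mathfrak g/\mathfrak k)^*\otimes\mathrm{Sym}(\mathfrak g[-n])\otimes\mathrm{Pol}(X,n).$$
The group $R$ acts on them through $K$, and the Koszul differential vanishes on $\mathrm{Sym}(\mathfrak v^*[-2])$. Hence $(\mathcal W\otimes\mathfrak p)_{\rm bas}=\mathfrak c$, with the stated differential and bracket. Lemma 6.2 and (F1) finish the proof. ∎

### 6.4 Proof of Corollary C

(1) For $X=\mathrm{pt}$ and $n=0$, the completion of $\mathfrak p$ is the Schouten algebra of $\widehat{\mathfrak g^*}$, with differential $[\pi_{\rm lin},-]$. The degree $1$ part of $\mathfrak c^{\ge2}[1]$ is
$$(\wedge^2(\mathfrak g/\mathfrak k)^*\otimes\mathfrak m^2)^K\oplus(\mathfrak v^*\otimes\mathfrak m^2)^K.$$
For an element $(\pi-\pi_{\rm lin},f)$, the Maurer–Cartan equation reads $[\pi,\pi]=0$ and $[\pi,f]=0$.

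The degree $0$ part is $((\mathfrak g/\mathfrak k)^*\otimes\mathfrak m^2)^K$. It consists of the $K$-invariant vector fields that vanish to second order and are tangent to the fibres of $\mathfrak g^*\to\mathfrak k^*$. These exponentiate to the stated group of automorphisms. The components of the Maurer–Cartan space are the orbits of this gauge group.

(2) For $G=A$ we have $\mathfrak c=\mathrm{Sym}(H^1(A,\mathcal O)[-2])\otimes\mathrm{Sym}(\mathfrak a[-n])$, with zero differential and bracket. So $\pi_i\mathrm{Pois}(BA,n)$ is the part of $\mathfrak c^{\ge2}$ in degree $n+2-i$. ∎

**Example.** In a symplectic thickening of an abelian variety $A$, the source map is a smooth proper formal family with special fibre $A$. All functions on $\mathcal G$ therefore come from $\mathcal X$, which forces $t=s$. So $\mathcal G$ is a formal family of Lagrangian abelian varieties over a formal disc. By Theorem A(1) and Corollary C(2), these families are classified by $H^1(A,\mathcal O)\otimes\prod_{p\ge2}\mathrm{Sym}^p\mathfrak a$. The term $p=2$ is an unpolarized analogue of the Donagi–Markman cubic [DM].

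## References

* [AM] Y. Ait Mohamed, M. Mayrand, *Integration and quantization of 1-shifted coisotropics*, arXiv:2610.10151.
* [BCLX] F. Bonechi, N. Ciccoli, C. Laurent-Gengoux, P. Xu, *Shifted Poisson structures on differentiable stacks*, arXiv:1803.06685.
* [BCWZ] H. Bursztyn, M. Crainic, A. Weinstein, C. Zhu, *Integration of twisted Dirac brackets*, Duke Math. J. 123 (2004).
* [C] A. Cattaneo, *On the integration of Poisson manifolds, Lie algebroids, and coisotropic submanifolds*, Lett. Math. Phys. 67 (2004).
* [CF] A. Cattaneo, G. Felder, *Relative formality theorem and quantisation of coisotropic submanifolds*, Adv. Math. 208 (2007).
* [CPTVV] D. Calaque, T. Pantev, B. Toën, M. Vaquié, G. Vezzosi, *Shifted Poisson structures and deformation quantization*, J. Topol. 10 (2017).
* [CS] D. Calaque, P. Safronov, *Shifted cotangent bundles, symplectic groupoids and deformation to the normal cone*, arXiv:2407.08622.
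* [DM] R. Donagi, E. Markman, *Cubics, integrable systems, and Calabi–Yau threefolds*, Israel Math. Conf. Proc. 9 (1996).
* [FM] T. Fonseca, N. Matthes, *A note on the Gauss–Manin connection for abelian schemes*, arXiv:2201.06402.
* [GR] D. Gaitsgory, N. Rozenblyum, *A study in derived algebraic geometry*, Vols. I and II, AMS, 2017.
* [ILX] D. Iglesias-Ponte, C. Laurent-Gengoux, P. Xu, *Universal lifting theorem and quasi-Poisson groupoids*, J. Eur. Math. Soc. 14 (2012).
* [KLS] C. Kemp, R. Laugwitz, A. Schenkel, *Shifted Poisson structures on higher Chevalley–Eilenberg algebras*, arXiv:2412.12804.
* [L] G. Laumon, *Transformation de Fourier généralisée*, arXiv:alg-geom/9603004.
* [P1] J. P. Pridham, *Shifted Poisson and symplectic structures on derived N-stacks*, J. Topol. 10 (2017).
* [P2] J. P. Pridham, *An outline of shifted Poisson structures and deformation quantisation in derived differential geometry*, arXiv:1804.07622.
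* [S] P. Safronov, *Poisson-Lie structures as shifted Poisson structures*, Adv. Math. 381 (2021), arXiv:1706.02623.
* [T] N. Tomić, *AKSZ construction for shifted Poisson structures*, arXiv:2601.04064.
* [Y] W.-K. Yeung, *Shifted symplectic and Poisson structures on global quotients*, arXiv:2103.09491.
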